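# An Exact Criterion for Determinism in Time Series from the Natural Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The natural measure along the reconstructed trajectory decides exactly whether a time series has a smooth deterministic explanation. Take the time average of its reciprocal in embedding dimension $m$ at resolution $2^{-m}$. We prove that this average grows at most exponentially with $m$ if and only if the series is one coordinate of a bounded orbit of a finite-dimensional $C^1$ diffeomorphism. This establishes the converse of a necessary condition due to Takens. The model may instead be a differential equation, or may reproduce the series asymptotically from an open set of initial conditions. Its dimension is optimal up to an absolute factor. The smoothness $C^1$ cannot be raised to $C^{1,\alpha}$ for any $\alpha>0$.

## I. INTRODUCTION

Given one irregular scalar record, we would like to know whether some smooth law with finitely many variables could have produced it. Many tests address this question. One family inspects the geometry of the reconstructed flow [1–3]. A second uses distributions of points, through dimensions [4] or through the natural measure. Recent proposals count excursions, which identifies diffusions [5], or use learned predictors [6].

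Ortega and Louis [7] joined the first two families. They followed the natural measure along the reconstructed trajectory and examined its time derivative with the continuity statistic of Pecora *et al.* [8]. Their formula relating this derivative to the noise assumes a vector field of a special form, and the general case is supported numerically.

All these tests look for a consequence of determinism or of noise. Passing one of them is not known to imply that a deterministic model exists. For example, independent uniform samples have a constant density along the reconstructed trajectory, which is as smooth as possible.

The closest earlier result is due to Takens [9,10]; see also [11]. Let $C_{m,\epsilon}$ be the largest number of $\epsilon$-separated segments of length $m$ in the series. If the series has a smooth deterministic explanation, then $\ln C_{m,\epsilon}/(m-\ln\epsilon)$ is bounded. We know of no previous proof of the converse. Embedding results for attractors, such as [12], start from a given dynamical system, need stronger hypotheses, and produce vector fields that need not be differentiable.

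Here we express Takens's condition through the natural measure along the trajectory and prove that it is sufficient. The result is a necessary and sufficient criterion for determinism. It assumes neither stationarity, nor a generic observable, nor a known dimension.

Section II defines the statistic, states the theorem and proves its easy half. It closes with a summary for readers who wish to skip the proofs. Section III builds the deterministic models. Section IV treats the response to noise, the role of the embedding dimension and the optimality of the smoothness. Section V discusses the scope of the result.

## II. THEORETICAL APPROACH

We first define a statistic of the reconstructed measure, and then state what its boundedness means.

### A. The natural measure along the trajectory

Let $y_0,y_1,\dots$ be a real sequence, with delay vectors $\mathbf x_t=(y_t,\dots,y_{t+m-1})$. Divide $\mathbb R^m$ into half-open dyadic boxes of side $2^{-j}$, with $j\ge0$, and let $Q(\mathbf x)$ be the box containing $\mathbf x$. The natural measure of a box is estimated by the fraction $\mu_N$ of the vectors $\mathbf x_0,\dots,\mathbf x_{N-1}$ that it contains. We average its reciprocal along the trajectory:

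$$
S_N(m,j)=\frac1N\sum_{t=0}^{N-1}\frac1{\mu_N(Q(\mathbf x_t))}. \tag{1}
$$

Each occupied box contributes exactly 1, so $S_N$ is the number of occupied boxes. It is nondecreasing in $N$, $m$ and $j$. Write $S=\lim_N S_N$. For a stationary ergodic process, the boxes visited are almost surely those of positive measure, and $S$ is then the same average taken with the exact natural measure.

### B. The statistic

Define

$$
K_N=\max_{1\le m\le N}\frac{\log_2S_N(m,m)}{m},\qquad
K=\lim_{N\to\infty}K_N=\sup_m\frac{\log_2S(m,m)}m. \tag{2}
$$

Let $d$ be the infimum of the numbers $b\ge0$ for which there is an $a\ge0$ with

$$
S(m,j)\le2^{am+bj}\qquad\text{for all }m\ge1,\ j\ge0. \tag{3}
$$

Monotonicity gives $S(m,j)\le2^{K\max(m,j)}$, so $d\le K$. Conversely, (3) gives $K\le a+b$. Thus $K$ and $d$ are finite together, and in that case the series is bounded.

In the maximum norm, $C_{m,\epsilon}\le S(m,j)\le3^mC_{m,\epsilon}$ for $\epsilon=2^{-j}$. Hence $K<\infty$ is Takens's condition.

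### C. The criterion

**Theorem 1.** *For any real sequence $(y_t)_{t\ge0}$ the following are equivalent, where $D$ denotes some finite dimension.*

- *(a) $K<\infty$.*
- *(b) $y_t=h(G^tz_0)$, where $\Omega\subset\mathbb R^D$ is bounded, $z_0\in\Omega$, and $G:\Omega\to\Omega$ and $h:\Omega\to\mathbb R$ are Lipschitz.*
- *(c) $y_t$ is the first coordinate of a bounded forward orbit of a volume-preserving $C^1$ diffeomorphism of $\mathbb R^D$.*
- *(d) $y_t$ is the first coordinate, at integer times, of a bounded solution of $\dot X=\mathbf F(X)$, with $\mathbf F$ a $C^1$ vector field on $\mathbb R^D$.*
- *(e) $y_t$ is the first coordinate of a bounded forward orbit $X_t=F^t(X_0)$ of a $C^1$ diffeomorphism $F$ of $\mathbb R^D$, and $|F^t(X)-X_t|\to0$ for every $X$ in a neighbourhood of $X_0$.*

*Every such model has $D\ge d$. When $K<\infty$, each of (b)–(e) holds with*

$$
D\le1440\,d+168. \tag{4}
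$$

A $C^1$ map is Lipschitz on compact sets, so each of (c), (d) and (e) implies (b) with the same $D$.

To prove that (b) implies (a), let $L\ge1$ be a Lipschitz constant for $G$ and $h$. Cover $\Omega$ by at most $C(2^jL^m)^D$ sets of diameter at most $2^{-j}L^{-m}$. The delay vectors coming from one such set differ by at most $2^{-j}$ in each coordinate, so they meet at most $2^m$ boxes. Therefore

$$
S(m,j)\le C(2L^D)^m\,2^{Dj}. \tag{5}
$$

This proves (a) and $d\le D$. The remaining implications are proved in Sec. III.

### D. Summary

The number $K_N$ is computed from fewer than $2N$ samples, and it can only increase with $N$. It stays bounded precisely when the series is the exact output of a smooth finite-dimensional system. The same box counts then determine the number of variables needed, up to an absolute factor.

By (e), the explanation need not rest on an exceptional initial condition. If the delay vectors of the data have a limiting distribution, the model produces that same distribution from an open set of initial conditions.

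## III. MODELS AND PROCEDURES

Assume $K<\infty$. We record the series in *words* of increasing length and precision. Each word enters the state vector with a tiny amplitude, is amplified, and then fades. The same linear equation, up to a small error, governs all the words. When a word enters or leaves, it is already determined by a longer word that is present with a much larger amplitude. This is what makes the resulting law differentiable.

Coding on nested time scales is familiar from the theory of symbolic extensions [13].

### A. A localized profile

We need a decaying solution of a linear equation whose coefficient is almost periodic. Such solutions are known for limit-periodic Schrödinger operators [14,15]. We give an explicit one, using decimation as for hierarchical potentials [16].

**Lemma 1.** *For $\lambda\ge2$ there are functions $\psi,V:\mathbb Z\to\mathbb R$, with $0<V\le2\lambda$, such that*

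$$
\psi(t+1)+\psi(t-1)=V(t)\psi(t),\qquad \lambda^{-2|t|}\le\psi(t)\le\lambda^{-|t|}, \tag{6}
$$

$$
|V(t)-V(t')|\le\lambda2^{1-k}\quad\text{whenever }2^k\text{ divides }t-t'. \tag{7}
$$

*Proof.* Put $w_j=2\lambda^{2^j}$ and $P_j=w_0\cdots w_{j-1}=2^j\lambda^{2^j-1}$, with $P_0=1$. We look for $\psi$ with $\psi(0)=1$ and

$$
\psi(t)=\frac{\psi(t-2^j)+\psi(t+2^j)}{w_j}\quad\text{when }t\text{ is an odd multiple of }2^j. \tag{8}
$$

These rules define a map of the set $\{\psi:\psi(0)=1,\ 0\le\psi(t)\le\lambda^{-|t|}\}$ into itself. The map contracts the supremum norm by the factor $1/\lambda$. Let $\psi$ be its fixed point.

For every multiple $t$ of $2^j$,

$$
\psi(t+1)+\psi(t-1)=2\psi(t)\sum_{i=1}^j\frac1{P_i}+\frac{\psi(t+2^j)+\psi(t-2^j)}{P_j}. \tag{9}
$$

This is trivial for $j=0$. If $2^{j+1}$ divides $t$, applying (8) at $t\pm2^j$ gives the formula for $j+1$.

For an odd multiple $t$ of $2^j$, Eq. (8) turns the last term of (9) into $\lambda2^{1-j}\psi(t)$. For $t=0$, let $j\to\infty$. The equation in (6) therefore holds with

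$$
V(t)=2\sum_{i=1}^j\frac1{P_i}+\lambda2^{1-j},\qquad V(0)=2\sum_{i=1}^\infty\frac1{P_i}.
$$

Since $P_i\ge2^i\lambda$ for $i\ge1$, we have $0<V\le2\lambda$ and $0\le V(t)-V(0)\le\lambda2^{1-j}$.

Suppose $2^k$ divides $t-t'$. Then either $t$ and $t'$ are odd multiples of the same $2^j$ with $j<k$, or both are multiples of $2^k$. This gives (7).

Finally, $\psi\ge0$ and the equation imply $\psi(t\pm1)\le2\lambda\psi(t)\le\lambda^2\psi(t)$. Iterating from $t$ to $0$ gives the lower bound in (6). ∎

### B. Coding the series

Let $r=\lfloor9d\rfloor+1$, and choose $a,b$ satisfying (3) with $9b<r$. Extend the series by $y_t=y_0$ for $t<0$. This adds at most $m$ occupied boxes in dimension $m$, so after increasing $a$ by 1, Eq. (3) holds for the two-sided series. Choose an integer $\ell\ge1$ with

$$
r\ell\ge21a+9b\ell,
$$

and apply Lemma 1 with $\lambda=2^\ell$.

For a *level* $k\ge0$ we always write $n=2^k$. For each *centre* $c\in n\mathbb Z$, define the word

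$$
W_{k,c}=\big(\lfloor\lambda^{9n}y_{c+s}\rfloor\big)_{|s|\le10n}. \tag{10}
$$

By (3), level $k$ has at most $2^{a(20n+1)+9b\ell n}\le\lambda^{rn}$ distinct words. Assign to them distinct points of the grid $\{0,\lambda^{-n},\dots,1-\lambda^{-n}\}^r$, and let $e_{k,c}$ be the point assigned to $W_{k,c}$. In the maximum norm, codes of different words of level $k$ are at a distance between $\lambda^{-n}$ and 1.

The amplitude of a word is described by

$$
\varphi_k(s)=\begin{cases}\lambda^{-n}\psi(s),&|s|<8n,\\0,&|s|\ge8n.\end{cases} \tag{11}
$$

We use 80 *registers*, each a copy of $\mathbb R^r$. The pair $(k,c)$ is assigned to the register labelled $(k\bmod5,\ c/n\bmod16)$. At time $t$, a register contains

$$
\sum_{(k,c)\text{ assigned to it}}\varphi_k(t-c)\,e_{k,c}. \tag{12}
$$

Centres of one level in one register are at least $16n$ apart, so each level contributes at most one nonzero term. The sum therefore converges and is bounded uniformly in $t$.

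Let $z_t\in\mathbb R^{80r}$ collect the registers. Add a clock

$$
\theta_t=\sum_{j\ge1}4^{-j}e^{2\pi it/2^j}\in\mathbb C=\mathbb R^2,
$$

and define the state and a diagonal matrix by

$$
\zeta_t=(y_t,\theta_t,z_t)\in\mathbb R^{80r+3},\qquad A_t=\operatorname{diag}\big(0,\,2I_2,\,V(t)I_{80r}\big). \tag{13}
$$

On states we use the norm $\max(|y|,|\theta|,|z|_\infty)$.

### C. The equation of motion

We show that $f_t=\zeta_{t+1}+\zeta_{t-1}$ is a differentiable function of $\zeta_t$, with derivative $A_t$.

**Lemma 2.** *The states $\zeta_t$ are distinct. Uniformly over $t\ne t'$, as $\delta=|\zeta_t-\zeta_{t'}|\to0$,*

$$
|f_t-f_{t'}-A_t(\zeta_t-\zeta_{t'})|=O\!\left(\frac{\delta}{\ln(1/\delta)}\right),\qquad \|A_t-A_{t'}\|=O(\sqrt\delta). \tag{14}
$$

*Proof.* Let $\tau=t'-t$ be an odd multiple of $2^v$. For any sequence write $\Delta g_s=g_s-g_{s+\tau}$. Constants below do not depend on $t$ or $t'$.

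*Step 1: the clock.* The terms $j\le v$ cancel in $\Delta\theta_t$. The term $j=v+1$ has modulus $2\cdot4^{-v-1}$, and the later terms total at most one third of this. Thus

$$
\delta\ge4^{-v}/3. \tag{15}
$$

So the states are distinct, $v\to\infty$ as $\delta\to0$, and (7) gives the second estimate in (14).

In $\theta_{t+1}+\theta_{t-1}-2\theta_t$, the $j$th term of $\theta_t$ is multiplied by $-4\sin^2(\pi/2^j)$. The clock component of the error in (14) is therefore $O(16^{-v})=O(\delta^2)$.

*Step 2: matching the words.* The levels $k\ge v-3$ contribute at most $2\lambda^{-2^{v-3}}=O(\delta^2)$ to any register at any time, by (15).

For $k\le v-4$, $\tau$ is a multiple of $16n$, so $(k,c)$ and $(k,c+\tau)$ share a register. Put $\Delta e_{k,c}=e_{k,c}-e_{k,c+\tau}$. Each register of $\Delta z_s$ equals

$$
\sum_{k\le v-4}\ \sum_c\varphi_k(s-c)\,\Delta e_{k,c}+O(\delta^2), \tag{16}
$$

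where the sum runs over the pairs assigned to that register.

*Step 3: absence of cancellation.* For $k\le v-4$ let $u_{k,c}=\varphi_k(t-c)|\Delta e_{k,c}|$. By (6) and (11), this number is zero or lies in $[\lambda^{-18n},\lambda^{-n}]$.

Within one register, the nonzero terms have distinct levels that are congruent modulo 5. If the first has level $k$, the others total at most $2\lambda^{-32n}\le\frac12\lambda^{-18n}$. Hence, at $s=t$, the sum in (16) has norm at least one third of the sum of the norms of its terms. Adding over the registers gives

$$
\sum_{k\le v-4}\sum_cu_{k,c}=O(\delta). \tag{17}
$$

*Step 4: the first level that differs.* Let $c_k=n\lfloor t/n\rfloor$. Let $q$ be the least $k\le v-4$ with $\Delta e_{k,c_k}\ne0$, and put $q=v-3$ if there is none. With $M=2^q$, we claim that

$$
\lambda^{-4M}=O(\delta). \tag{18}
$$

If $q\le v-4$, then $|t-c_q|<M$ gives $u_{q,c_q}\ge\lambda^{-M}\lambda^{-2M}\lambda^{-M}$, and (17) applies. If $q=v-3$, the claim follows from (15). In particular $1/M=O(1/\ln(1/\delta))$, and $q\ge2$ for small $\delta$.

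The words of level $q-1$ centred at $c_{q-1}$ and $c_{q-1}+\tau$ are equal. They record the values at times $t\pm1$ and $t'\pm1$, so

$$
|\Delta y_{t\pm1}|<\lambda^{-9M/2}=O(\delta^{9/8}).
$$

This bounds the first component of the error in (14).

Next let $k\le q-2$ and $|t-c|\le8n$. Then $|c-c_{k+1}|<10n$. The time window of $W_{k,c}$ lies inside that of $W_{k+1,c_{k+1}}$, and the latter word uses a finer dyadic rounding. Since $\Delta e_{k+1,c_{k+1}}=0$, we get $\Delta e_{k,c}=0$.

Centres with $|t-c|>8n$ have zero amplitude at times $t-1$, $t$ and $t+1$. So the levels $k\le q-2$ contribute nothing to (16) at these three times.

*Step 5: the remaining levels.* Put

$$
\eta_k(s)=\varphi_k(s+1)+\varphi_k(s-1)-V(s)\varphi_k(s).
$$

By (6), $\eta_k(s)$ vanishes unless $|s|\in\{8n-1,8n\}$, and there $|\eta_k(s)|\le\lambda^{1-9n}$. Each register of the error in (14) equals

$$
\sum_{k=q-1}^{v-4}\sum_c\Big[\eta_k(t-c)+\big(V(t-c)-V(t)\big)\varphi_k(t-c)\Big]\Delta e_{k,c}+O(\delta^2).
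$$

The terms containing $\eta_k$ total $O(\lambda^{-9M/2})=O(\delta^{9/8})$, by (18). Since $n$ divides $c$ and $n\ge M/2$, Eq. (7) gives $|V(t-c)-V(t)|\le4\lambda/M$. By (17), the other terms total $O(\delta/M)$. This proves (14). ∎

We now use the $C^1$ case of Whitney's extension theorem [17]. Let $f$ and $A$ be continuous on a compact set $Z\subset\mathbb R^p$, and suppose that $f(\zeta)-f(\zeta')-A(\zeta)(\zeta-\zeta')=o(|\zeta-\zeta'|)$ uniformly on $Z$. Then $f$ extends to a $C^1$ map on $\mathbb R^p$ whose derivative on $Z$ is $A$.

By Lemma 2, the maps $\zeta_t\mapsto f_t$ and $\zeta_t\mapsto A_t$ are uniformly continuous. They extend to the compact closure of $\{\zeta_t\}$, and (14) persists there. We obtain a $C^1$ map $\Phi$ of $\mathbb R^{80r+3}$ such that

$$
\zeta_{t+1}+\zeta_{t-1}=\Phi(\zeta_t),\qquad D\Phi(\zeta_t)=A_t. \tag{19}
$$

### D. A conservative map and a flow

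The map

$$
F(\zeta,\xi)=(\Phi(\zeta)-\xi,\ \zeta) \tag{20}
$$

has Jacobian determinant 1 and inverse $(\zeta,\xi)\mapsto(\xi,\Phi(\xi)-\zeta)$. By (19), $(\zeta_t,\zeta_{t-1})$ is a bounded orbit of $F$. Its first coordinate is $y_t$, which proves (c) in dimension $160r+6$.

For (d), choose smooth functions $\chi_1,\chi_2$ on $\mathbb C$ with the following behaviour along $w=e^{2\pi is}$, $0\le s\le1$. The first is supported in $0<s<\frac12$ and has integral 1. The second is supported in $\frac12<s<1$ and has integral $\pi/2$. Consider

$$
\dot\zeta=-\chi_2(w)\,\xi,\qquad \dot\xi=\chi_2(w)\,\zeta-\chi_1(w)\,\Phi(\zeta),\qquad \dot w=2\pi iw, \tag{21}
$$

with $w(0)=1$. The first half of each period replaces $\xi$ by $\xi-\Phi(\zeta)$. The second half is the rotation $(\zeta,\xi)\mapsto(-\xi,\zeta)$. Their composition is (20), and the solution starting at $(\zeta_0,\zeta_{-1},1)$ is bounded. This proves (d) in dimension $160r+8\le1440d+168$.

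### E. A model with an open basin

We isolate the points of the orbit and then alter the derivative near each of them, in the manner of Franks's lemma [18]. Open sets that follow prescribed orbits of a horseshoe were constructed, by a different mechanism, in [19].

Append to $\zeta_t$ the coordinate $\sigma_t=1/(t+2)$, for $t\ge-1$. For $t\ge0$,

$$
\sigma_{t+1}+\sigma_{t-1}=\Gamma(\sigma_t),\qquad \Gamma(\sigma)=\frac{2\sigma}{1-\sigma^2}.
$$

Extend $\Gamma$ from $[0,\frac12]$ to a $C^1$ function on $\mathbb R$, and append it to $\Phi$. Equation (20) now defines a diffeomorphism $F$ of $\mathbb R^{160r+8}$ with a bounded orbit $X_t$, $t\ge0$. In this subsection norms are Euclidean.

For $t'>t$ we have $|X_t-X_{t'}|\ge1/[(t+2)(t+3)]$. The balls of radius $R_t=(t+4)^{-3}$ about the points $X_t$ are therefore disjoint.

The matrix $DF(X_t)$ is a direct sum of blocks

$$
J(p)=\begin{pmatrix}p&-1\\1&0\end{pmatrix},\qquad p\in\{0,\ 2,\ V(t),\ \Gamma'(\sigma_t)\},
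$$

and $\Gamma'(\sigma_t)\to2$. We approximate these matrices by contracting ones. For $k\ge1$ set

$$
\psi_k(t)=\sum_{c\in2^k\mathbb Z}\psi(t-c),\qquad V_k(t)=\frac{\psi_k(t+1)+\psi_k(t-1)}{\psi_k(t)}.
$$

Both functions have period $2^k$. By (6), $V_k(t)$ is a weighted mean of the numbers $V(t-c)$, so $|V_k-V|\le\lambda2^{1-k}$.

The product of the matrices $J(V_k(t))$ over one period has determinant 1. It has the eigenvalue 1, because $\psi_k$ is a periodic solution. Its powers therefore grow at most linearly. The same is true of the powers of $J(0)$ and $J(2)$.

In $DF(X_t)$, replace $V$ by $V_k$ and $\Gamma'$ by 2, multiply by $1-2^{-k}$, and call the result $B_t^{(k)}$. A product of $p$ consecutive matrices $B^{(k)}_t$ has norm at most $C_ke^{-\gamma_kp}$, where $\gamma_k=2^{-k-1}$ and $C_k\ge1$.

Choose $T_1<T_2<\cdots$ such that $C_1\cdots C_ke^{-\gamma_kt}\le(t+4)^{-4}$ for all $t\ge T_k$. Put $B_t=B_t^{(k)}$ for $T_k\le t<T_{k+1}$. Since the $\gamma_k$ decrease, we obtain

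$$
\|B_t-DF(X_t)\|\to0,\qquad \|B_{t-1}\cdots B_T\|\le e^T(t+4)^{-4}\quad(T_1\le T\le t). \tag{22}
$$

Let $\chi$ be a smooth function supported in the open unit ball and equal to 1 on the ball of radius $\frac12$. Define

$$
E(X)=\sum_{t\ge T}\chi\!\left(\frac{X-X_t}{R_t}\right)\big[X_{t+1}+B_t(X-X_t)-F(X)\big].
$$

The bracket vanishes at $X_t$. Its derivative on the $t$th ball tends to zero, by (22) and the uniform continuity of $DF$ on bounded sets. The $C^1$ norm of the $t$th term therefore tends to zero.

The supports are disjoint, so $E$ is $C^1$, has compact support, and is arbitrarily small in $C^1$ for large $T$. Fix $T$ so that $E\circ F^{-1}$ is a contraction. Then $\tilde F=F+E$ is a $C^1$ diffeomorphism, and $X_t$ is still an orbit of it.

For $t\ge T$, $\tilde F$ is affine with derivative $B_t$ within distance $R_t/2$ of $X_t$. If $|X-X_T|<e^{-T}/2$, induction using (22) gives

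$$
|\tilde F^{\,t-T}(X)-X_t|\le\tfrac12(t+4)^{-4}\le R_t/2\qquad(t\ge T).
$$

The preimage of this ball under $\tilde F^T$ is the neighbourhood required in (e). The proof of Theorem 1 is complete. ∎

## IV. RESULTS

### A. Sensitivity of the statistic to noise

For a series in $[0,1)$ we have $S_N(m,m)\le\min(N,2^{m^2})$, and hence $K_N\le\sqrt{\log_2N}$. Noise of any intensity attains this rate, up to an additive constant.

**Proposition 2.** *Suppose that each $y_t$, given its past, has a conditional density bounded by $\rho\ge1$. Then, with probability at least $1-2^{-\sqrt{\log_2N}}$,*

$$
K_N\ge\sqrt{\log_2N}-\log_2\rho-3. \tag{23}
$$

*In particular, $K=\infty$ almost surely.*

*Proof.* Write $L=\sqrt{\log_2N}$ and $\beta=\log_2\rho$. We may assume $L>\beta+3$, since otherwise (23) is trivial. Take $m=j=\lceil L+\beta\rceil\le N$.

For $t<t'$, condition successively on the pasts of $y_{t'},\dots,y_{t'+m-1}$. The probability that $\mathbf x_{t'}\in Q(\mathbf x_t)$ is at most $(\rho2^{-m})^m\le1/N$.

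Let $Y$ be the sum of the squared occupation numbers of the boxes. Then $\mathbb EY\le2N$, so $Y\le2^{m+1}N$ with probability at least $1-2^{-m}$. On this event the Cauchy–Schwarz inequality gives $S_N\ge N^2/Y\ge N2^{-m-1}$. Hence

$$
K_N\ge\frac{L^2}{m}-2\ge\frac{L^2}{L+\beta+1}-2\ge L-\beta-3.
$$

The last assertion follows because $K\ge K_N$ for every $N$. ∎

The hypothesis holds, at every positive noise level, for the Euler-integrated stochastic Van der Pol and Lorenz systems of [7]. It also holds for independent additive measurement noise with a bounded density, and for stationary Gaussian processes with nonzero prediction error.

### B. Dependence on the embedding dimension

In (2), the embedding dimension and the resolution increase together. The usual dimension and entropy take these limits one after the other. Their finiteness does not suffice for determinism.

**Proposition 3.** *There is a bounded series with $K=\infty$ such that $\lim_j j^{-1}\log S(m,j)=0$ for every $m$, and $\lim_m m^{-1}\log S(m,j)=0$ for every $j$.*

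*Proof.* At stage $k=1,2,\dots$, write out all $k^k$ words of length $k$ in the alphabet $\{i4^{-k}:0\le i<k\}$. Then $S(2k,2k)\ge S(k,2k)\ge k^k$, so $K=\infty$.

After stage $j$, all values lie in $[0,2^{-j})$. Thus $S(m,j)$ is bounded in $m$ for fixed $j$.

A delay vector that starts in one of the first $j$ stages has its entries among at most $(j+m)^2$ values. Thus $S(m,j)\le1+(j+m)^{2m}$. Both limits vanish. ∎

The criterion also covers systems with an infinite-dimensional phase space. The proof of (5) used only the covering numbers of $\Omega$. It therefore gives $d\le\dim_B\Omega$ for a Lipschitz map and a Lipschitz observable on any compact metric space of finite upper box dimension $\dim_B\Omega$. A signal sampled in this way from a finite-dimensional attractor of a delay equation is thus the exact output of all the models of Theorem 1.

### C. Dependence on the smoothness of the model

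Theorem 1 shows that Lipschitz and $C^1$ systems generate the same time series. Any Hölder condition on the derivative gives a strictly smaller class.

**Theorem 4.** *There is a series with $K<\infty$ that cannot be written as $y_t=h(f^tz_0)$, with $h$ continuous and $(f^tz_0)$ a bounded orbit of a $C^{1,\alpha}$ map of $\mathbb R^D$, for any $D$ and any $\alpha\in(0,1]$.*

*Proof.* A system has a *symbolic extension* if it is a continuous factor of a subshift on a finite alphabet. We use three results.

1. A $C^1$-generic area-preserving diffeomorphism of a closed orientable surface is Anosov or has no symbolic extension (Downarowicz and Newhouse [20]).
2. A $C^1$-generic volume-preserving diffeomorphism of a closed connected manifold is transitive (Bonatti and Crovisier [21]).
3. Every $C^{1,\alpha}$ self-map of a closed manifold has a symbolic extension (Luo and Yang [22]).

The sphere $\mathbb S^2\subset\mathbb R^3$ carries no Anosov diffeomorphism. By the first two results, it has a $C^1$ diffeomorphism $g$ with no symbolic extension and with a dense forward orbit $(g^tx)$.

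Let $(y_{3t},y_{3t+1},y_{3t+2})$ be the coordinates of $g^tx$. This series is the output of a Lipschitz system on $\mathbb S^2\times\{0,1,2\}$, so $K<\infty$.

Suppose it had a representation as in the statement. Let $\Lambda$ be the closure of $\{f^{3t}z_0:t\ge0\}$. The map $\pi=(h,\,h\circ f,\,h\circ f^2)$ sends $\Lambda$ continuously onto $\mathbb S^2$, and $\pi\circ f^3=g\circ\pi$ on $\Lambda$.

Multiply $f^3$ by a smooth cutoff equal to 1 near $\Lambda$, and regard the result as a $C^{1,\alpha}$ map of a large torus. By the third result, this map has a symbolic extension. Restrict the extension to the preimage of $\Lambda$ and compose with $\pi$. The images of this preimage under iterates of the shift form a decreasing sequence of compact sets, each projecting onto $\mathbb S^2$. Their intersection is a symbolic extension of $g$, a contradiction. ∎

## V. CONCLUDING REMARKS

Ortega and Louis proposed that determinism can be read from the natural measure along the reconstructed trajectory. Theorem 1 gives an exact form of that proposal, with the harmonic mean of the measure in place of its differentiability. It also shows that Takens's bound is the only obstruction to a $C^1$ deterministic explanation. Neither finite dimension and entropy taken separately, nor $C^{1,\alpha}$ dynamics, gives the same class of series.

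The criterion concerns the whole series at unlimited precision. This is unavoidable, since every finite record can be interpolated by a deterministic system. A finite record gives the rigorous lower bound $K_N\le K$, and (23) shows how slowly that bound grows even for noise.

The model is built from the complete series and uses hidden variables, so the construction is not a forecasting method. We have made no attempt to optimize the constants in (4). Their best values, and a corresponding criterion for $C^{1,\alpha}$ models, are left open.
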